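\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\J{{\mathcal J}}
\def\E{{\mathcal E}}
\def\Kb{{\overline K}}
\def\f{\varphi}
\def\e{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}

\title{Rational points on iterated preimages of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polarized endomorphism of a projective variety of any dimension over a number field $K$, and let $Y$ be a curve, not necessarily invariant. We determine when the preimages $f^{-n}(Y)$ keep acquiring new $K$-points, provided that $Y$ avoids certain points of very high multiplicity. For a dense Zariski open set of endomorphisms of $\P^N$ there are no such points, and our result applies to every curve. The only obstruction to stabilization is a tower of isogenies of elliptic curves, as in an example of Matsuzawa and Sano. This follows from a classification of infinite backward orbits of curves of genus at most one. We also obtain cases of the Preimages Question and of dynamical cancellation for ramified maps in every dimension.
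\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a geometrically irreducible projective variety over a number field $K$, and let $f\colon X\to X$ be a polarized endomorphism. This means that $f^*L\simeq L^{\otimes d}$ for an ample line bundle $L$ and an integer $d\ge2$; the main examples are the endomorphisms of $\P^N$ of degree $d$. If $Y\subset X$ is closed, then its iterated preimages form a tower of finite covers of $Y$. One expects the components of these covers to become too complicated to carry many rational points.

\begin{quest}\label{q:main}
Is the set
\[
\Bigl(f^{-n}(Y)\smallsetminus\bigcup_{0\le i<n}f^{-i}(Y)\Bigr)(K)
\]
empty for all sufficiently large $n$?
\end{quest}

For invariant $Y$ this is the polarized case of the Preimages Question of Matsuzawa, Meng, Shibata and Zhang \cite{mmsz}. Taking $Y$ to be a diagonal leads to the Cancellation Conjecture of Bell, Matsuzawa and Satriano \cite{bms}, who answered the Preimages Question for \'etale maps and proved cancellation on curves. The Preimages Question was then settled on $\P^1\times\P^1$ by Matsuzawa and Sano \cite{ms}, and on $(\P^1)^n$ by Zhong \cite{zhong}.

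The heuristic makes no use of invariance, and Question \ref{q:main} was posed for arbitrary $Y$ in \cite[Section 4]{ms}. It is answered there affirmatively for the diagonal in $\P^1\times\P^1$ and a pair of polynomials of the same degree. The same paper gives a counterexample built from an elliptic curve with complex multiplication. It suggests that the answer should be positive for general maps, and leaves open what governs it.

When $Y$ is a curve, Faltings' theorem turns this into a geometric problem: when does $f^{-n}(Y)$ have a component of genus at most one for every $n$? For maps acting coordinatewise on $\P^1\times\P^1$, problems of this kind can be approached through fibre products of rational functions, as in the work of Pakovich \cite{pak1,pak2} and of Cahn, Jones and Spear \cite{cjs}. Sequences of rational curves of this kind also occur in Xie's work on polynomial maps of the plane \cite{xie}, and Ji and Xie \cite{jx} prove genus growth for preimage curves in one-parameter families that bifurcate. For a single endomorphism of $\P^N$ there are neither projections nor bifurcations to use. A curve may be tangent to the branch locus wherever it meets it, and a component of its preimage may pass only through unramified sheets. So the Riemann--Hurwitz formula gives no information by itself.

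To state our results we need two definitions.

\begin{defn}
A \emph{backward orbit} is a sequence $(Z_k)_{k\ge0}$ of irreducible curves in $X_\Kb$ with $f(Z_{k+1})=Z_k$. We write $F_0\subset F_1\subset\cdots$ for their function fields. The orbit is \emph{periodic} if it consists of finitely many curves. It is \emph{elliptic} if there is a finite extension $M$ of $F_0$ such that the compositum $MF_k$ has genus one for all large $k$.
\end{defn}

Thus an elliptic orbit is covered, with bounded degree, by a tower of isogenies of elliptic curves.

\begin{defn}
Let $\mu_y(f^n)$ be the local degree of $f^n$ at $y$, and let
\[
\kappa_n(x)=\max\{\mu_y(f^n)\mid f^n(y)=x\}.
\]
A point $x\in X(\Kb)$ is \emph{heavy} if $\limsup_n\kappa_n(x)^{1/n}\ge d$.
\end{defn}

On $\P^1$ the heavy points are the exceptional points. On $\P^N$ they lie in a proper closed subset \cite{dinh}, and for every $N$ and $d$ there is a dense Zariski open set of maps that have none; see Section \ref{sec:ex}. Our first main result is the following classification.

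\begin{thm}\label{thm:class}
Let $(Z_k)$ be a backward orbit of curves of geometric genus at most one, defined over number fields of bounded degree. If $Z_0$ contains no heavy point, then the orbit is periodic or elliptic.
\end{thm}

This answers Question \ref{q:main} for curves without heavy points: every counterexample comes from a tower of isogenies.

\begin{thm}\label{thm:points}
Let $Y\subset X$ be a closed subset of dimension at most one that contains no heavy point. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] Question \ref{q:main} has an affirmative answer for $Y$.
\item[(b)] There is a non-periodic elliptic backward orbit $(Z_k)$ with $Z_0\subset Y$ in which every curve has infinitely many $K$-points.
\end{enumerate}
If {\rm (a)} holds and $Y$ contains no periodic curve, then $\bigcup_{n\ge n_0}f^{-n}(Y)(K)$ is finite for some $n_0$.
\end{thm}

In the presence of an invariant subvariety, elliptic orbits cause no trouble.

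\begin{thm}\label{thm:inv}
Let $Y\subset X$ be closed, of any dimension, with $f(Y)\subset Y$. Let $V\subset f^{-1}(Y)$ be a closed subset of dimension at most one that contains no heavy point. Then $f^{-n}(V\smallsetminus Y)$ has no $K$-point for large $n$. In particular:
\begin{enumerate}
\item[(a)] The Preimages Question has an affirmative answer for invariant curves without heavy points.
\item[(b)] Let $X=\P^N$, and suppose that for some $n$ we have $\mu_y(f^n)<d^{n/2}$ for all $y$. Then for every curve $C\subset\P^N$ there is $s_0$ with the following property: if $x,y\in\P^N(K)$ satisfy $f^s(x)=f^s(y)\in C$ and $f^{s-1}(x)\ne f^{s-1}(y)$, then $s\le s_0$.
\end{enumerate}
\end{thm}

The hypothesis in (b) also defines a dense Zariski open set of maps. All three theorems rest on the next one, which needs no assumption on heavy points.

\begin{thm}\label{thm:galois}
Let $(Z_k)$ be a backward orbit of curves of geometric genus at most one, defined over number fields of bounded degree, that is neither periodic nor elliptic. Then for every $J\ge1$, the Galois closure of $F_{k+J}/F_k$ has genus zero for all $k$ outside a set of density zero.
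\end{thm}

We should say what is not proved here. We do not treat backward orbits of subvarieties of higher dimension, so we do not prove the full Cancellation Conjecture. We also expect Theorem \ref{thm:class} to hold for curves through heavy points. For these, Theorem \ref{thm:galois} shows that almost all long stretches of any other tower have cyclic or dihedral monodromy, but we have not been able to exclude such towers. The restriction matters for polynomial maps, since every point of the hyperplane at infinity is heavy.

The idea behind Theorem \ref{thm:galois} is to average over time. Suppose that many $Z_k$ lift to one cover of $X$ with little ramification. By recurrence, a single curve then lifts in this way to the pullbacks of the cover by many different iterates of $f$. After a reduction, these pullbacks are linearly disjoint. A law of large numbers for divisors (Lemma \ref{lem:lln}) shows that the curve cannot favour the unramified sheets of all of them. An auxiliary polynomial (Lemma \ref{lem:codim}) shows that it cannot be mostly tangent to all their branch divisors. Our use of density and Noetherianity is in the spirit of \cite{bgt}. Treating tangency as a codimension two condition on jets follows Yamanoi \cite{yam}, and the second order use of Siu's inequality is as in \cite{bfj}. The passage from rational points to backward orbits, and the use of heights of subvarieties, come from \cite{bms,ms}.

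\medskip
The paper is organized as follows. In Section \ref{sec:orbits} we show that the curves of a generic backward orbit meet a non-periodic divisor in many points. Section \ref{sec:avg} contains the two averaging lemmas, and Section \ref{sec:genus} uses them to study lifts to covers. We prove Theorems \ref{thm:galois} and \ref{thm:class} in Section \ref{sec:class}, and Theorems \ref{thm:points} and \ref{thm:inv} in Section \ref{sec:points}. Section \ref{sec:ex} gives examples.

\section{Generic backward orbits}\label{sec:orbits}

\noindent{\bf Notation.} The following conventions are used throughout.
\begin{itemize}
\item We work over $\Kb\subset\C$, and varieties are irreducible. We replace $L$ by a very ample power. A \emph{cover} of $X$ is a finite surjective morphism from a normal variety to $X$.
\item For a finite morphism $g\colon X\to X$, the local degree $\mu_y(g)$ is the largest $m$ such that $(y,\dots,y)\in X^m$ lies in the closure of the set of $m$-tuples of distinct points with a common image. On $\P^N$ this is the usual local degree. The sets $\{\mu_y(g)\ge m\}$, and hence the sets $\{\kappa_n\ge m\}$, are closed. Since $\kappa_{n+1}(f(x))\ge\kappa_n(x)$, the image of a heavy point is heavy.
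\item Let $\Omega$ be an algebraic closure of $\Kb(t)$. We regard a backward orbit as a sequence of non-constant points $\xi_k\in X(\Omega)$ with $f(\xi_{k+1})=\xi_k$, so that $F_k=\Kb(\xi_k)$. Let $C_k$ be the smooth projective curve with function field $F_k$, let $\f_k\colon C_k\to X$ be the induced map, and put $\delta_k=(L\cdot Z_k)$. If $b$ bounds the number of points in a fibre of $f$, then
\begin{equation}\label{eq:deg}
d^j\delta_{k+j}=[F_{k+j}:F_k]\,\delta_k,\qquad [F_{k+j}:F_k]\le b^j.
\end{equation}
\item A set $I\subset\Z_{\ge0}$ is \emph{large} if it has positive upper density, and \emph{negligible} otherwise. ``Almost all'' means ``all outside a negligible set''. We write $a_k=o(\delta_k)$ \emph{along} $I$ if, for each $\e>0$, we have $a_k\le\e\delta_k$ for almost all $k\in I$.
\item A backward orbit is \emph{generic} if each proper closed subset of $X$ contains $Z_k$ for only a negligible set of $k$.
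\end{itemize}

\begin{fact}\label{fact:rec}
If $I$ is large, then $I\cap(I+j)$ is large for arbitrarily large $j$.
\end{fact}

Indeed, for any $m\ge1$ the translates $I,I+m,I+2m,\dots$ cannot have pairwise negligible intersections.

\begin{fact}[{\cite{hutz}, \cite[Section 5.1]{bms}}]\label{fact:north}
Let $V_0\subset X$ be a subvariety and let $B>0$. There are only finitely many subvarieties of degree at most $B$, defined over a number field of degree at most $B$, that some iterate of $f$ maps onto $V_0$.
\end{fact}

This is the Northcott property for Chow forms, together with the fact that $f$ multiplies the normalized canonical height $\hat h(V)/\deg V$ by $d$.

\subsection{Reduction to the generic case}

Consider the following assumption.
\begin{itemize}
\item[$(*)$] The variety $X$ is normal of dimension $N\ge2$. The backward orbit is generic and not elliptic. The curves $Z_k$ have genus zero and are defined over number fields of bounded degree.
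\end{itemize}
Under $(*)$ we have $\delta_k\to\infty$. Otherwise Fact \ref{fact:north} would make one curve occur infinitely often, and the orbit would be periodic.

\begin{lem}\label{lem:red}
It suffices to prove Theorem \ref{thm:galois} under the assumption $(*)$.
\end{lem}

\begin{proof}
The genus of $F_k$ is non-decreasing and the orbit is not elliptic, so every $F_k$ has genus zero. Choose a subvariety $V$ of least dimension that contains $Z_k$ for all $k$ in some large set $I$. Choose $e\ge1$ with $I\cap(I+e)$ large. Then $V\cap f^{-e}(V)$ contains $Z_k$ for a large set of $k$, so $f^e(V)=V$. Every $Z_k$ is an iterated image of later curves. Hence the curves whose indices lie in a fixed class modulo $e$ are all contained in one of the $f^e$-invariant varieties $f^i(V)$. By minimality they form a generic backward orbit there. Since the orbit is not periodic, $\dim V\ge2$.

For almost all $k$ in this class, $\xi_k$ lifts uniquely to the normalization of $f^i(V)$, with the same field $F_k$. These lifts are compatible, and we define the remaining ones as their images. Each new field lies between two old ones, so the lifted orbit satisfies $(*)$ for the lift of $f^e$. Theorem \ref{thm:galois} for this orbit says that the Galois closure of $F_{k+eJ}/F_k$ has genus zero for almost all $k$ in the class. This field contains the Galois closure of $F_{k+J}/F_k$.
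\end{proof}

\subsection{Intersections with a divisor}

\begin{lem}\label{lem:null}
Assume $(*)$. If $g\in\Kb(X)$ and $\deg(g\circ\f_k)=o(\delta_k)$ along a large set, then $g$ is constant.
\end{lem}

\begin{proof}
For a large set $I$, let $S_I$ be the set of $g\in\Kb(X)$ with $\deg(g\circ\f_k)=o(\delta_k)$ along $I$. It is a subfield. It is algebraically closed in $\Kb(X)$, because on a curve the polar divisor of a root of a monic polynomial is bounded by the sum of the polar divisors of the coefficients. Choose $I$ so that $S=S_I$ has maximal transcendence degree, and suppose that $S\neq\Kb$. Choose $j\ge1$ with $I'=I\cap(I+j)$ large. By \eqref{eq:deg}, $S_{I'}$ contains both $S$ and $(f^j)^*S$. By maximality, $(f^j)^*S\subset S$.

Let $\pi\colon X\dashrightarrow B$ be a rational map with $\Kb(B)=S$. Its general fibre is irreducible of dimension $n<N$. Choose a dense open set $U$ on which $\pi$ is a smooth morphism with irreducible fibres. For $x\in U$, let $V_x$ be the closure of the fibre through $x$. After shrinking $U$, all $V_x$ have the same degree, and the Chow point of $V_x$ is $c(x)$, where $c$ is a morphism from $U$ to a projective space with coordinates in $S$. If $j\mid a$ and $x,f^a(x)\in U$, then $\pi\circ f^a$ is regular near $x$ and has coordinates in $S$. So it is constant on the fibres of $\pi$ near $x$, and $f^a(V_x)=V_{f^a(x)}$. The map $V_x\to V_{f^a(x)}$ has degree $d^{an}$.

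When $Z_k$ meets $U$, let $\mathcal V_k\subset C_k\times X$ be the closure of the family of the $V_{\f_k(s)}$. By the definition of the Chow form,
\[
e_k:=\deg (c\circ\f_k)^*\O(1)=(L^{n+1}\cdot\mathcal V_k).
\]
Suppose that $j\mid a$ and that $Z_k$ and $Z_{k+a}$ both meet $U$. The induced map $\mathcal V_{k+a}\to\mathcal V_k$ has degree $[F_{k+a}:F_k]d^{an}$, so the projection formula gives $d^ae_{k+a}=[F_{k+a}:F_k]e_k$. By \eqref{eq:deg}, the ratio $e_k/\delta_k$ depends only on $k$ modulo $j$.

Since $e_k=o(\delta_k)$ along $I$, this ratio is zero on some residue class. For almost all $k$ in that class, $Z_k$ therefore lies in a single $V_x$, which we call $V_k$. The $V_k$ have the same degree and are defined over fields of bounded degree, and $f^a(V_{k+a})=V_k$. By Fact \ref{fact:north} there are finitely many of them, which contradicts genericity.
\end{proof}

For a prime divisor $E\subset X$, put $n_k(E)=\#\f_k^{-1}(E)$, counted without multiplicity.

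\begin{prop}\label{prop:count}
Assume $(*)$. Let $E$ be a non-periodic prime divisor and let $I$ be large. Then there is $c>0$ such that $n_k(E)\ge c\,\delta_k$ for all $k$ in a large subset of $I$.
\end{prop}

\begin{proof}
Otherwise $n_k(E)=o(\delta_k)$ along $I$. Choose a number field over which $X$, $f$ and $E$ are defined. The divisor class group of $X$ over this field has finite rank $\rho$, by the theorems of Mordell--Weil and N\'eron--Severi. Put $r=\rho+N+1$. By repeated use of Fact \ref{fact:rec}, choose $j_1<\dots<j_r$ such that $I'=\bigcap_i(I+j_i)$ is large.

No two of the divisors $f^{-j_i}(E)$ have a common component. So there are functions $g_0,\dots,g_N\in\Kb(X)$, multiplicatively independent modulo constants, with divisors supported on $\bigcup_if^{-j_i}(E)$. For almost all $k\in I'$, the functions $g_l\circ\f_k$ are units outside a set $T_k\subset C_k$, and $\#T_k=o(\delta_k)$ along $I'$ by \eqref{eq:deg}.

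The $g_l$ satisfy a non-trivial polynomial relation. Restrict it to $C_k$ and take a minimal vanishing subsum. By the theorem of Brownawell and Masser \cite{bm}, the ratio of any two terms of this subsum has degree at most $C\cdot\#T_k$, where $C$ depends only on the number of terms. There are finitely many possible ratios, each non-constant on $X$, and one of them occurs for a large set of $k$. This contradicts Lemma \ref{lem:null}.
\end{proof}

\section{Two averaging lemmas}\label{sec:avg}

In this section $V$ is a projective variety of dimension $D\ge2$, and $A$ is a very ample divisor on $V$.

\begin{lem}\label{lem:codim}
Let $C>0$, and let $q_1,\dots,q_r$ be positive integers with $q_{i+1}\ge2q_i$. Let $W_i\subset V$ be closed of pure codimension two, or empty, with $\deg_AW_i\le Cq_i^2$. Then there is a proper closed subset of $V$ such that
\[
\sum_{i=1}^r\frac{\#\theta^{-1}(W_i)}{q_i}\le2D\sqrt{Cr}\,\deg\theta^*A
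\]
for every morphism $\theta\colon\Gamma\to V$ from a smooth projective curve whose image is not contained in that subset.
\end{lem}

\begin{proof}
Using a finite linear projection, we may assume that $V=\P^D$. Put $\lambda=D\sqrt{Cr}$ and $a_i=\lceil n/(\lambda q_i)\rceil$. A form vanishes to order $a$ along an irreducible $W$ of codimension two when its $a(a+1)/2$ derivatives of order less than $a$, in two coordinate directions generically transverse to $W$, vanish on $W$. So vanishing to order $a_i$ along each $W_i$ imposes at most
\[
(1+o(1))\sum_i\frac{a_i^2}2\cdot Cq_i^2\frac{n^{D-2}}{(D-2)!}=(1+o(1))\frac{n^D}{2D^2(D-2)!}
\]
linear conditions on forms of degree $n$. For large $n$ this is less than $n^D/D!$, so there is a non-zero form $\sigma$ satisfying them. At a point $s\in\Gamma$ with $\theta(s)\in\bigcup_iW_i$, the order of $\theta^*\sigma$ is at least
\[
\max_{i\,:\,\theta(s)\in W_i}a_i\ \ge\ \frac n{2\lambda}\sum_{i\,:\,\theta(s)\in W_i}\frac1{q_i}.
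\]
If $\theta^*\sigma\neq0$, these orders add up to at most $n\deg\theta^*A$.
\end{proof}

Next we consider $\Q$-Cartier divisors on projective models of finite extensions of $\Kb(V)$. We identify a divisor with its pullbacks, and we divide intersection numbers and volumes by the degree over $V$. We write $P\le P'$ if $P'-P$ is pseudo-effective.

\begin{lem}\label{lem:lln}
Given $C,\e>0$, the following holds for all sufficiently large $r$. Let $\Kb(V_1),\dots,\Kb(V_r)$ be linearly disjoint finite Galois extensions of $\Kb(V)$, with groups $G_i$. Let $P_i\le CA$ be a nef divisor on a model of $\Kb(V_i)$, and let $\overline P_i$ be the average of its $G_i$-conjugates. Then
\[
\e A+\frac1r\sum_{i=1}^r(P_i-\overline P_i)
\]
is big on a model of the compositum.
\end{lem}

\begin{proof}
Put $B_i=\e A+r^{-1}\sum_{l\le i}(P_l-\overline P_l)$, so that $B_i\le(\e+C)A$. Suppose that $B_{i-1}$ is big. By Fujita approximation \cite[Theorem 11.4.4]{laz}, there is a nef divisor $H\le B_{i-1}$, on a model of the compositum of the first $i-1$ fields, with $(H^D)$ arbitrarily close to $\vol(B_{i-1})$. By linear disjointness, $G_i$ acts on the compositum of the first $i$ fields and fixes $H$. Therefore
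\[
(H^{D-1}\cdot P_i)=(H^{D-1}\cdot\overline P_i).
\]
Siu's inequality \cite[Theorem 2.2.15]{laz} now gives
\begin{align*}
\vol(B_i)&\ge\bigl((H+r^{-1}P_i)^D\bigr)-\frac Dr\bigl((H+r^{-1}P_i)^{D-1}\cdot\overline P_i\bigr)\\
&\ge(H^D)-C'/r^2.
\end{align*}
Here the terms of order $1/r$ cancel. The other terms involve products of nef divisors bounded by $(\e+C)A$, so $C'$ depends only on $D$, $C$, $\e$ and $(A^D)$. Thus $\vol(B_i)\ge\vol(B_{i-1})-C'/r^2$. If $C'/r<\e^D(A^D)$, then every $B_i$ is big by induction.
\end{proof}

\section{Genus estimates for lifts to covers}\label{sec:genus}

We assume $(*)$ throughout this section. Let $p\colon R\to X$ be a cover. A \emph{bounded system of lifts} consists of a large set $I$ and points $\eta_k\in R(\Omega)$ over $\xi_k$, for $k\in I$, such that the extensions $M_k=\Kb(\eta_k)$ of $F_k$ have a bounded number of branch points. Our goal is the following.

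\begin{prop}\label{prop:key}
In every bounded system of lifts, some $M_k$ has genus zero.
\end{prop}

Let $\widehat R\to X$ be the Galois closure of $p$, and let $G$ be its group. Let $\widehat R_j\to X$ be the normalization of a component of the pullback of $\widehat R$ by $f^j$, with the components chosen compatibly. The Galois groups of the $\widehat R_j$ form a decreasing sequence of subgroups of $G$. We call $p$ \emph{stable} if they all equal $G$.

A prime divisor is \emph{postcritical} if it equals $f^i(E_0)$ for some $i\ge1$ and some prime divisor $E_0$ along which $f$ ramifies. It is \emph{clean} if it is neither postcritical nor periodic. Let $E$ be clean and let $E'$ be a component of $f^{-j}(E)$. Then $E'$ is clean and $f^j$ is unramified along it. So, if $p$ is stable, the inertia groups of $\widehat R_j$ over $E'$ are exactly those of $\widehat R$ over $E$.

\subsection{Covers ramified over clean divisors}

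\begin{prop}\label{prop:clean}
Suppose that $p$ is stable, that $G\ne1$, and that $G$ is generated by inertia groups over clean divisors. Then $p$ has no bounded system of lifts.
\end{prop}

\begin{proof}
Suppose that $(\eta_k)_{k\in I}$ is such a system. Fix a clean divisor $E$ over which $p$ ramifies. By Proposition \ref{prop:count} we may shrink $I$ so that $n_k(E)\ge c\,\delta_k$ for all $k\in I$, with $c>0$. The constants $c_1,c_2,c_3$ below do not depend on $j$, $k$ or $r$.

\medskip
\noindent{\bf Step 1: tangent lines.} Embed $X$ by $L$, and let $\Gr$ be the Grassmannian of lines in the ambient space. For a non-constant map $\psi$ from a smooth projective curve $\Gamma$ to a projective space, let $\beta(\psi)$ be the number of zeros of $d\psi$, with multiplicity. By Pl\"ucker's formula, the Gauss map of $\psi$, which sends a point to its tangent line, has degree
\begin{equation}\label{eq:plucker}
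2\deg\psi^*\O(1)+2g(\Gamma)-2-\beta(\psi)\ \ge\ 0.
\end{equation}
Let $\theta_k\colon C_k\to X\times\Gr$ be given by $\f_k$ and its Gauss map, and put $A=L\boxtimes\O_{\Gr}(1)$. Then $\deg\theta_k^*A\le3\delta_k$ and $\beta(\f_k)\le2\delta_k$.

Choose a minimal closed set $\J\subset X\times\Gr$ that contains $\theta_k(C_k)$ for all $k$ in a large subset of $I$, and replace $I$ by that subset. Then $\J$ is irreducible and the projection $\pi\colon\J\to X$ is surjective. Each proper closed subset of $\J$ contains $\theta_k(C_k)$ for only a negligible set of $k\in I$.

At a point $(x,\ell)\in\J$, the line $\ell$ is tangent to $X$ at $x$. This gives a line bundle $\Lambda=L^{\otimes2}\boxtimes\O_{\Gr}(-1)$ of tangent directions on $\J$, with a map $\pi^*\Omega^1_X\to\Lambda^{-1}$. Fix a dense open set $\J^\circ\subset\J$, the complement of a hypersurface section, which $\pi$ maps smoothly to the smooth locus of $X$.

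Choose a homogeneous form $u$ vanishing to order one along $E$. Choose a dense open set $E^\circ\subset E$ such that, at each of its points, $X$ and $E$ are smooth, $u$ is a local equation of $E$, and $p$ has the analytic form $(z_1^e,z_2,\dots,z_N)$ with $e\ge2$ at some point of the fibre.

Let $j\ge1$, put $q=d^j$, and suppose that $k,k-j\in I$. Put
\[
\Sigma_j=\{s\in C_k\mid f^j(\f_k(s))\in E\}.
\]
The Riemann--Hurwitz formula for $C_k\to C_{k-j}$ and \eqref{eq:deg} give
\begin{equation}\label{eq:lower}
\#\Sigma_j\ge[F_k:F_{k-j}]\,(n_{k-j}(E)-2)\ge cq\,\delta_k-2b^j.
\end{equation}
Call $s\in\Sigma_j$ \emph{transversal} if $f^j(\f_k(s))\in E^\circ$ and $u\circ f^j\circ\f_k$ has a simple zero at $s$. Let $T_j$ be the number of transversal points.

\medskip
\noindent{\bf Step 2: non-transversal points.} We construct $W_j\subset\J$, of pure codimension two or empty, with $\deg_AW_j\le c_1q^2$, such that
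\begin{equation}\label{eq:nontr}
\#\Sigma_j\le T_j+\#\theta_k^{-1}(W_j)+c_2\delta_k
\end{equation}
for almost all $k\in I\cap(I+j)$.

Let $\E$ be the closure of $\J^\circ\cap\pi^{-1}(f^{-j}(E))$. It is a divisor on which $u_j=u\circ f^j$ vanishes, so it has degree $O(q)$. Each of its components dominates $E$. Choose a form $u'$ that vanishes on $E\smallsetminus E^\circ$ but not on $E$. Evaluating $du_j$ on $\Lambda$ gives a section $w$ of $\Lambda^{-1}\otimes L^{\otimes q\deg u}$ on $\E$. Let $W_j$ be the union of $\E\cap\{u'\circ f^j=0\}$ and of the zero loci of $w$ on those components of $\E$ where $w$ is not identically zero. The degree bound follows from B\'ezout's theorem.

Discard the points $s$ at which $d\f_k=0$ or $\theta_k(s)\notin\J^\circ$. For almost all $k$ there are at most $c_2\delta_k$ of them. Let $s$ be a remaining non-transversal point of $\Sigma_j$. If $f^j(\f_k(s))\notin E^\circ$, then $\theta_k(s)\in W_j$. Otherwise $w$ vanishes at $\theta_k(s)$. So it is enough to show that $\theta_k(s)$ cannot lie on a component $\E'$ of $\E$ on which $w$ vanishes identically.

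Suppose that it does. Since $\pi$ is smooth at $\theta_k(s)$, there is an irreducible analytic factor $a$ of $u_j$ at $\f_k(s)$ such that $a\circ\pi$ is a reduced equation of a branch of $\E'$. The factor $a$ is simple because $E$ is clean. Hence $da|_\Lambda$ vanishes on this branch, and so it is divisible by $a\circ\pi$. The function $y=a\circ\f_k$ therefore satisfies $y'=hy$ near $s$, with $h$ holomorphic, and $y(s)=0$. Thus $y=0$ and $Z_k\subset f^{-j}(E)$, which is false for almost all $k$. This proves \eqref{eq:nontr}.

\medskip
\noindent{\bf Step 3: linear disjointness.} Let $W\to X$ be any cover. We claim that $\widehat R_j$ is linearly disjoint from $W$ for all large $j$. Finitely many clean divisors suffice to generate $G$ by inertia. They are not periodic, so for large $j$ no component of their preimages under $f^j$ is a branch divisor of $W$. The intersection of the function fields of $\widehat R_j$ and $W$ is then fixed by a generating set of $G$, so it equals $\Kb(X)$. This proves the claim, as $\widehat R_j$ is Galois.

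Apply this to the algebraic closure of $\Kb(X)$ in $\Kb(\J)$. For large $j$, the compositum $\Kb(\J_j)$ of $\Kb(\J)$ and $\Kb(\widehat R_j)$ is then Galois over $\Kb(\J)$ with group $G$. From now on we consider only such $j$.

\medskip
\noindent{\bf Step 4: transversal points.} Embed $R$ by $p^*L^{\otimes a}$ for some $a\ge1$, and give $X\times R$ the Segre embedding. A general point of $\J_j$ determines $(x,\ell)\in\J$ and $y\in R$ with $p(y)=f^j(x)$. Since $p$ is \'etale at $y$, the direction $\ell$ lifts to a tangent line of $\{p(y)=f^j(x)\}\subset X\times R$. This defines a rational map from $\J_j$ to a Grassmannian. Let $P_j$ be the pullback of $\O(1)$ to a model on which this map is a morphism. It is nef, and we claim that
\begin{equation}\label{eq:bound}
P_j\le c_3qA.
\end{equation}
The Pl\"ucker coordinates of the lifted line are the values on $\Lambda$ of the Wronskians of the Segre coordinates, namely
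\[
y_my_n(x_h\,dx_i-x_i\,dx_h)+x_hx_i(y_m\,dy_n-y_n\,dy_m).
\]
Each $y_m\,dy_n-y_n\,dy_m$ is a rational section of $p^*(\Omega^1_X\otimes L^{\otimes2a})$. These all become regular after multiplication by one non-zero section of some $p^*L^{\otimes a'}$, which does not depend on $j$. After this multiplication, the Pl\"ucker coordinates are regular sections of the pullback of $L^{\otimes q(2a+a')}\boxtimes\O_{\Gr}(1)$. This gives \eqref{eq:bound}.

Choose $\widehat\eta\in\widehat R(\Omega)$ over $\eta_{k-j}$. Let $\Gamma\to C_k$ be any cover whose function field contains $\Kb(\widehat\eta)$, and let $m$ be its degree. For almost all $k$, the pair $(\theta_k,\widehat\eta)$ maps $\Gamma$ to a model of $\J_j$ carrying all conjugates of $P_j$. Write $\overline P_j$ for the average of these conjugates. We claim that
\begin{equation}\label{eq:tr}
\frac{((\overline P_j-P_j)\cdot\Gamma)}m\ \ge\ \frac{T_j}{2|G|}-2\delta_k-O_j(1),
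\end{equation}
where the error term does not depend on $k$.

Let $\Phi\colon\Gamma\to X$ be induced by $\f_k$. For $\sigma\in G$, let $\psi_\sigma\colon\Gamma\to X\times R$ be given by $\Phi$ and the image of $\sigma\widehat\eta$. Then $(\sigma^*P_j\cdot\Gamma)$ is the degree of the Gauss map of $\psi_\sigma$. Put $x_\sigma=\beta(\Phi)-\beta(\psi_\sigma)$, which is a sum of non-negative local terms. All $\psi_\sigma$ have the same degree, so \eqref{eq:plucker} gives
\[
((\overline P_j-P_j)\cdot\Gamma)=\frac1{|G|}\sum_{\sigma\in G}x_\sigma-x_1.
\]

Both $\Phi$ and $\psi_1$ factor through the curve $\Gamma'$ with function field $M_{k-j}F_k$, and $\Gamma'\to C_k$ has $O_j(1)$ branch points. The ramification of $\Gamma\to\Gamma'$ cancels in the difference $x_1$. Applying \eqref{eq:plucker} to $\Phi'\colon\Gamma'\to X$, we obtain
\[
x_1\le\deg(\Gamma/\Gamma')\,\beta(\Phi')\le m\,(2\delta_k+O_j(1)).
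\]

Now let $s$ be transversal, and let $\tilde s\in\Gamma$ lie over $s$ with ramification index $\nu$. Then $d\Phi$ has order $\nu-1$ at $\tilde s$. For some $\sigma$, the $R$-coordinate of $\psi_\sigma(\tilde s)$ is a point at which $p$ has the form $(z_1^e,z_2,\dots,z_N)$ with $e\ge2$. There $z_1\circ\psi_\sigma$ has order $\nu/e$. So $\tilde s$ contributes at least $\nu-\nu/e\ge\nu/2$ to $x_\sigma$. Summing over $\tilde s$ and $s$ gives $\sum_\sigma x_\sigma\ge mT_j/2$, and \eqref{eq:tr} follows.

\medskip
\noindent{\bf Step 5: averaging.} Put $\e=c/(12|G|)$ and $D=\dim\J$. Let $r$ be large enough for Lemma \ref{lem:lln} on $\J$, with the constants $c_3$ and $\e$. By Fact \ref{fact:rec} and Step 3, we can choose $j_1<\dots<j_r$ successively so that
\[
I'=I\cap(I+j_1)\cap\dots\cap(I+j_r)
\]
is large and the fields $\Kb(\J_{j_i})$ are linearly disjoint over $\Kb(\J)$. Put $q_i=d^{j_i}$. Then
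\[
\e A+\frac1r\sum_i\frac{P_{j_i}-\overline P_{j_i}}{q_i}
\]
is big. So it has non-negative degree on every curve whose image in $\J$ is not contained in a certain proper closed subset.

For $k\in I'$, choose one curve $\Gamma$ in Step 4 that works for all the $j_i$. For almost all $k\in I'$, it maps to a model of the compositum, and the big divisor has non-negative degree on it. Since $(A\cdot\Gamma)\le3m\delta_k$ and $\sum_i1/q_i\le1$, inequality \eqref{eq:tr} gives
\[
\sum_i\frac{T_{j_i}}{q_i}\le2|G|(3\e r+2)\delta_k+O(1)=\Bigl(\frac{cr}2+4|G|\Bigr)\delta_k+O(1).
\]
Combine this with \eqref{eq:lower}, \eqref{eq:nontr} and Lemma \ref{lem:codim}. For almost all $k\in I'$ we get
\[
cr\,\delta_k\le\Bigl(\frac{cr}2+4|G|+c_2+6D\sqrt{c_1r}\Bigr)\delta_k+O(1).
\]
Since $\delta_k\to\infty$, it follows that $cr/2\le4|G|+c_2+6D\sqrt{c_1r}$. This is false for large $r$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

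We use induction on $|G|$, simultaneously for all systems satisfying $(*)$. If $G=1$, then $M_k=F_k$ and there is nothing to prove.

We may replace $R$ by a component of a pullback, as follows. For almost all $k\in I$, the map $p$ is \'etale over $\xi_k$. The point $(\eta_k,\xi_{k+j})$ then lies on a unique component of $R\times_{X,f^j}X$, and it lifts to the normalization with field $M_kF_{k+j}$. One component occurs for a large set of $k$, and so it carries a bounded system of lifts. If $M_kF_{k+j}$ has genus zero, then so does $M_k$. If $p$ is not stable, this operation lowers $|G|$. So we may assume that $p$ is stable.

Let $H_j\subset G$ be the normal subgroup generated by the inertia groups of $\widehat R_j$ over clean divisors. These subgroups increase with $j$. After a pullback we may assume that they all equal one group $H$. By Proposition \ref{prop:clean}, $H\ne G$. The covers $Q_j=\widehat R_j/H$ are unramified over all clean divisors.

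Let $E$ be a branch divisor of $Q_j$. We claim that $E$ is postcritical. If not, then $E$ is periodic, say of period $e$, and $(f^e)^*E$ is reduced of degree $d^e\deg E$. So this pullback has a component other than $E$. That component is clean and is a branch divisor of $Q_{j+e}$, a contradiction.

Thus $E=f^i(E_0)$ for one of the finitely many prime divisors $E_0$ along which $f$ ramifies. Moreover $f^{i+j}(E_0)$ is a branch divisor of $Q_0$. For large $j$ this forces $E_0$ to be preperiodic. Hence, after another pullback, all $Q_j$ are branched within one finite set of divisors. By purity of the branch locus, they are all \'etale over one smooth dense open set $U\subset X$. Since $\pi_1(U(\C))$ is finitely generated, there are only finitely many distinct $Q_j$.

Let $X'\to X$ be their compositum. It is \'etale over $U$. As $Q_j$ pulls back to $Q_{j+1}$, the map $f$ lifts to a polarized endomorphism $f'$ of $X'$. Choose compatible lifts $\xi_k'\in X'(\Omega)$ of the $\xi_k$, and put $F_k'=\Kb(\xi_k')$. This backward orbit is generic, and its curves are defined over number fields of bounded degree.

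The degrees $[F_k':F_k]$ are bounded, and for almost all $k$ the extension $F_k'/F_k$ has $O(\delta_k)$ branch points. So $g(F_k')=O(\delta_k)$ for these $k$. For fixed $l$, the Riemann--Hurwitz formula and \eqref{eq:deg} give
\[
2g(F_l')-2\le\frac{2g(F_k')-2}{[F_k':F_l']}\le O_l(d^{-k}).
\]
Letting $k\to\infty$, we find that $g(F_l')\le1$ for all $l$.

Suppose that the lifted orbit is elliptic. Then there is a finite extension $M$ of some $F_l'$ such that $MF_k'$ has genus one for all $k\ge l$. Since $M\subset MF_k\subset MF_k'$, the original orbit is elliptic too, contrary to $(*)$. So the lifted orbit is not elliptic, all $F_k'$ have genus zero, and $(*)$ holds for $X'$.

As before, the points $(\eta_k,\xi_k')$ give a bounded system of lifts to the normalization of a component of $R\times_XX'$, with fields $M_kF_k'$. Since $X'$ dominates $Q_0$, the Galois closure of this cover of $X'$ has a group of order at most $|H|<|G|$. By induction some $M_kF_k'$ has genus zero, and hence so does $M_k$.\qed

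\section{Backward orbits of genus at most one}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
By Lemma \ref{lem:red} we may assume $(*)$. Let $M_k$ be the Galois closure of $F_{k+J}/F_k$, and suppose that it has positive genus for all $k$ in a large set $I$. We may assume that $m=[F_{k+J}:F_k]$ is constant on $I$ and that $f^J$ is \'etale over $\xi_k$ for $k\in I$.

The $m$ conjugates of $\xi_{k+J}$ over $F_k$ form a point $\eta_k$ of the $m$-fold fibre product of $f^J\colon X\to X$ with itself. This point lies over $\xi_k$, and its field is $M_k$. After shrinking $I$, all $\eta_k$ lie on the same component. They lift to its normalization, which is a cover of $X$. As $C_{k+J}$ has genus zero, $M_k/F_k$ has at most $2m-2$ branch points. So we have a bounded system of lifts in which no $M_k$ has genus zero, contrary to Proposition \ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
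Suppose that the orbit is neither periodic nor elliptic. We shall find a heavy point on $Z_0$. For $1<t<d$ and $J\ge1$, put
\[
X(t,J)=\{x\in X\mid\kappa_n(x)\ge t^n/2\text{ for }1\le n\le J\}.
\]
These closed sets decrease as $t$ and $J$ increase, so there is a pair $(t,J)$ for which $X(t,J)$ is the smallest of them. Every point of this set is heavy. We may enlarge $J$ so that $t^J>60$.

We claim that the set of $k$ satisfying
\begin{equation}\label{eq:pliss}
[F_{k+n}:F_k]\ge t^n\quad\text{for all }n\ge0
\end{equation}
is large. This is a case of Pliss's lemma. Put $s_k=\log[F_k:F_0]-k\log t$ and $m_k=\min_{l\ge k}s_l$. By \eqref{eq:deg}, $m_k\ge k\log(d/t)-\log\delta_0$. We can have $m_{k+1}>m_k$ only when $m_k=s_k$, which is the condition \eqref{eq:pliss}. In that case $m_{k+1}-m_k\le s_{k+1}-s_k\le\log b$. The claim follows.

By Theorem \ref{thm:galois} we can choose $k$ satisfying \eqref{eq:pliss} such that the Galois closure of $C_{k+J}\to C_k$ is $\P^1$. Its group $G$ is a finite subgroup of $\mathrm{PGL}_2(\C)$ of order greater than $60$, so it is cyclic or dihedral. Hence some $z\in\P^1$ has a stabilizer $G_z$ of index at most two.

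For $n\le J$, let $S_n\subset G$ be the subgroup with fixed field $F_{k+n}$. At the image of $z$, the map $C_{k+n}\to C_k$ has ramification index
\[
[G_z:G_z\cap S_n]\ge\frac{|G|}{2|S_n|}=\frac{[F_{k+n}:F_k]}2\ge\frac{t^n}2.
\]
Since $\f_{k+n}$ is birational onto its image, the local degree of $f^n$ at the corresponding point of $X$ is at least this index. So the image $x$ of $z$ in $Z_k$ belongs to $X(t,J)$. Then $x$ is heavy, and so is $f^k(x)\in Z_0$.
\end{proof}

\section{Rational points}\label{sec:points}

\begin{lem}\label{lem:konig}
Let $V\subset X$ be closed, of dimension at most one, and without heavy points. Let $T_n\subset f^{-n}(V)(K)$ be sets with $f(T_{n+1})\subset T_n$. Then either $\bigcup_{n\ge n_0}T_n$ is finite for some $n_0$, or there is a periodic or elliptic backward orbit with $Z_0\subset V$ such that every $Z_k\cap T_k$ is infinite.
\end{lem}

\begin{proof}
If some $T_{n_0}$ is finite, then $\bigcup_{n\ge n_0}T_n$ has bounded canonical height, so it is finite by Northcott's theorem. Otherwise, for each $k$, the curves in $f^{-k}(V)$ containing infinitely many points of $T_k$ form a non-empty finite set. These sets form an inverse system under $f$, and an element of its limit is a backward orbit. Its curves are defined over $K$, and they have genus at most one by Faltings' theorem \cite{fal}. Now apply Theorem \ref{thm:class}.
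\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Let $T_n$ be the set in Question \ref{q:main}. These sets are pairwise disjoint, and $f(T_{n+1})\subset T_n$. If (a) fails, then Lemma \ref{lem:konig} gives a backward orbit in which $Z_k$ lies in $f^{-k}(Y)$ but not in $f^{-i}(Y)$ for any $i<k$. The $Z_k$ are distinct, so (b) holds.

Conversely, assume (b). Each curve occurs only finitely often in a non-periodic orbit, so there is a last index $k_0$ with $Z_{k_0}\subset Y$. Then all but finitely many $K$-points of $Z_{k_0+n}$ belong to $T_n$, and (a) fails.

For the last assertion, apply Lemma \ref{lem:konig} to the sets $f^{-n}(Y)(K)$. The orbit in its second alternative could not be periodic, so it would satisfy (b).
\end{proof}

The next lemma uses the observation from \cite{ms} that a point with an infinite backward orbit over a finite field is periodic.

\begin{lem}\label{lem:ell}
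Let $(Z_k)$ be an elliptic backward orbit in which every curve has infinitely many $K$-points. Let $Y\subset X$ be closed, with $f(Y)\subset Y$ and $f(Z_0)\subset Y$. Then $Z_0\subset Y$.
\end{lem}

\begin{proof}
Choose $M$ and $k_0$ so that, for $k\ge k_0$, the field $MF_k$ has genus one and constant degree $m$ over $F_k$. Let $E_k$ be its smooth projective model, and put $E=E_{k_0}$. Then $E_k$ is the normalization of $E\times_{C_{k_0}}C_k$. After enlarging $K$, the whole tower is therefore defined over $K$. Let $\psi\colon E\to Z_0$ be the natural map, and suppose that $Z_0\not\subset Y$.

Choose a finite place $v$ at which $X$, $f$, $Y$, $E$ and $\psi$ extend to projective models, with $E$ smooth. We can require that the inclusions $f(Y)\subset Y$ and $f(\psi(E))\subset Y$ persist modulo $v$, and that only finitely many points of the reduction of $E$ map to the reduction of $Y$.

Let $K'$ be the compositum of the finitely many extensions of $K_v$ of degree at most $m$. The sets $E_k(K')$ are compact and non-empty, so they contain a compatible sequence of points. With these as origins, the maps $E_k\to E$ are isogenies over $K'$. The prime factors of their degrees are at most $b$.

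Let $P\in E(\overline{K_v})$ have prime order $\ell>b$, with $v\nmid\ell$. It has a unique lift of order $\ell$ to each $E_k$, and this lift is defined over $K'(P)$. So $\psi(P)$ has an infinite backward orbit in $X(K'(P))$, and its reduction is periodic. As $f$ maps this reduction into the reduction of $Y$, it already lies there. But infinitely many such $P$ have distinct reductions, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
The sets $T_n=f^{-n}(V\smallsetminus Y)(K)$ are pairwise disjoint. If infinitely many are non-empty, then Lemma \ref{lem:konig} gives a periodic or elliptic backward orbit with $Z_0\not\subset Y$ and $f(Z_0)\subset Y$. It cannot be periodic because $Y$ is invariant, and it cannot be elliptic by Lemma \ref{lem:ell}.

For (a), take $V=f^{-1}(Y)$. It has no heavy point, since the image of a heavy point is heavy. For (b), local degrees on smooth varieties are multiplicative under products and composition, so $f\times f$ has no heavy point. Apply the result to $f\times f$, with $Y$ the diagonal and $V$ the preimage of the diagonal copy of $C$.
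\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Elliptic orbits}
The following example is due to Matsuzawa and Sano \cite[Section 4]{ms}. Let $E$ have complex multiplication by $\Z[i]$ over $K$, with $E(K)$ infinite, and put $\alpha=1+2i$. The map $f=(\alpha,\bar\alpha)$ on $E\times E$ is polarized with $d=5$. It is \'etale, so it has no heavy point. The curves
\[
Z_k=\{(\bar\alpha^kz,\alpha^kz)\mid z\in E\}
\]
are distinct and form an elliptic backward orbit. So case (b) of Theorem \ref{thm:points} occurs. Their images in $(E/\pm1)^2=\P^1\times\P^1$ form a non-periodic backward orbit of rational curves. This is why the definition of an elliptic orbit allows a finite extension $M$.

\subsection{Maps without heavy points}
Fix $N\ge1$ and $d\ge2$. Consider the endomorphisms $f$ of $\P^N$ of degree $d$ such that, for some $n$,
\begin{equation}\label{eq:open}
\mu_y(f^n)<d^{n/2}\quad\text{for all }y\in\P^N.
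\end{equation}
By multiplicativity, these maps have no heavy point. They form a Zariski open set, because the local degree is upper semicontinuous in $(f,y)$ and $\P^N$ is proper.

This set is not empty. Multiplication by $\sqrt{-d}$ on $E=\C/(\Z+\Z\sqrt{-d})$ induces a Latt\`es map of degree $d$ on $\P^1$. Its $N$-th symmetric power $f$ is an endomorphism of $\P^N$ of degree $d$. It is the quotient of an \'etale endomorphism of $E^N$ by a group of order $2^NN!$, so $\mu_y(f^n)\le2^NN!$ for all $y$ and $n$. Thus \eqref{eq:open} holds on a dense Zariski open set. For each map in this set that is defined over a number field, Theorems \ref{thm:class}, \ref{thm:points} and \ref{thm:inv} apply to every curve.

\end{document}
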